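\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cc}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Tt}{\mathcal T}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\one}{\mathbf 1}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\Tkin}{T_{\mathrm{kin}}}
\newcommand{\lea}{\lessapprox}

\title{A Short Derivation of One-dimensional Wave Kinetic Theory}
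\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vassilev's theorems on the kinetic approximation for the one-dimensional cubic NLS and MMT equations. The long-wave part of the nonlinearity is a real potential, so its propagator is unitary. This identity supplies the only cancellation we need. What remains is counted with the cycle space of a graph, without a reduction algorithm. The remainder is controlled by differentiating the approximate solution with respect to its data and using that the linearized flow is symplectic. For a nonlinearity of strength $\alpha$ on a torus of length $L$, the argument reaches times $L^{-\epsilon}\alpha^{-3/2}\sim L^{-\epsilon}\Tkin^{3/4}$, subject to $t\le L^{1-\epsilon}$ when the dispersion is not quadratic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A wave kinetic equation predicts the evolution of the expected energy spectrum of a weakly nonlinear dispersive system with random data in a large box. For a cubic nonlinearity of strength $\alpha$, the predicted timescale is
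\[
\Tkin:=\frac1{2\alpha^2}.
\]
We consider the model of Majda, McLaughlin and Tabak \cite{MMT} without derivatives in the nonlinearity,
\begin{equation}\label{eq-MMT}
\bigl(i\partial_t-(2\pi)^{1-\sigma}|\nabla|^\sigma\bigr)u+\alpha|u|^2u=0,\qquad x\in\R/L\Z,
\end{equation}
with $0<\sigma\le2$ and $\sigma\ne1$. Its dispersion relation is $\omega(k)=|k|^\sigma$, and $\sigma=2$ is the cubic NLS. Vassilev \cite{V} justified the kinetic prediction for \eqref{eq-MMT} up to times close to $\alpha^{-5/4}$. Our purpose is to prove this by a short argument, which also covers longer times.

\subsection{Statement of the main result}
Write $e(x)=e^{2\pi ix}$, $\Z_L=L^{-1}\Z$ and $u(t,x)=L^{-1/2}\sum_{k\in\Z_L}\widehat u(t,k)e(kx)$. The data are
\begin{equation}\label{DAT}\tag{DAT}
\widehat u(0,k)=\sqrt{\nin(k)}\,g_k .
\end{equation}
Here $\nin\ge0$ is a fixed Schwartz function. The $g_k$ are independent, and are either all standard complex Gaussians or all uniform on the unit circle.

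For wave numbers satisfying $k=k_1-k_2+k_3$ we always write
\begin{equation}\label{eq-pq}
\begin{gathered}
p=k_1-k_2=k-k_3,\qquad q=k_3-k_2=k-k_1,\\
\Omega=\omega(k_1)-\omega(k_2)+\omega(k_3)-\omega(k).
\end{gathered}
\end{equation}
With $\phi=\phi(k)$ and $\phi_j=\phi(k_j)$, put $W_\phi=\phi_1\phi_2\phi_3-\phi\phi_2\phi_3+\phi\phi_1\phi_3-\phi\phi_1\phi_2$. The collision operator is
\begin{equation}\label{KIN}\tag{KIN}
\K(\phi)(k)=\iint W_\phi\,\boldsymbol\delta(\Omega)\diff q\diff p
=\int_\R\ \sum_{q:\,\Omega=0}\frac{W_\phi}{|\partial_q\Omega|}\diff p .
\end{equation}
The function $W_\phi$ vanishes when $pq=0$. For $\sigma>1$ these are the only zeros of $\Omega$, so $\K=0$.

\begin{theorem}[NLS]\label{thm-NLS}
Let $\sigma=2$, let $\alpha=L^{-\gamma}$ with $0<\gamma<1$, and let $\epsilon>0$. There is $\delta>0$ such that, for large $L$ and $L^\epsilon\le t\le L^{\frac32\gamma-\epsilon}$, the solution of \eqref{eq-MMT} with data \eqref{DAT} satisfies
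\[
\sup_{k\in\Z_L}\bigl|\E|\widehat u(t,k)|^2-\nin(k)\bigr|\le L^{-\delta}\frac t{\Tkin}.
\]
\end{theorem}

\begin{theorem}[MMT]\label{thm-MMT}
Let $0<\sigma<2$ with $\sigma\ne1$, let $\alpha=L^{-\gamma}$ with $0<\gamma<1$, and let $\epsilon,A>0$. There is $\delta>0$ such that the following holds for large $L$. Suppose that
\[
L^\epsilon\le T\le L^{-\epsilon}\min\bigl(L,L^{\frac32\gamma}\bigr),
\]
and let $E_T$ be the event that \eqref{eq-MMT} with data \eqref{DAT} has a smooth solution on $[0,T]$. Then $\mathbb P(E_T)\ge1-L^{-A}$, and for $L^\epsilon\le t\le T$,
\[
\sup_{k\in\Z_L}\Bigl|\E\bigl(|\widehat u(t,k)|^2\one_{E_T}\bigr)-\nin(k)-\frac t{\Tkin}\K(\nin)(k)\Bigr|\le L^{-\delta}\frac t{\Tkin}.
\]
\end{theorem}

We add three remarks.
\begin{itemize}
\item These statements contain Theorems 1.1 and 1.2 of \cite{V}. There the exponent is $\frac54\gamma$ in place of $\frac32\gamma$, and for $\sigma<1$ one also needs $T\le L^{\frac1{2-\sigma}-\epsilon}$.
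\item Since $A$ is arbitrary, one may equally well condition on $E_T$.
\item Beyond textbook facts, such as Wick's formula and the divisor bound, the only result we import is hypercontractivity, stated in Lemma \ref{lem-hyper}.
\end{itemize}

\subsection{Background literature}
\subsubsection{Rigorous derivations}
In higher dimensions, the kinetic approximation for NLS was obtained below the kinetic time in \cite{BGHS,CG,DH1}, and at the kinetic time by Deng and Hani \cite{DH2,DH3}. Their method expands the solution in trees, pairs the trees into couples, and counts wave numbers on graphs called molecules. Certain large diagrams, the irregular chains, must first be cancelled against each other. Bruned and Tolomeo \cite{BT} give an algebraic account of such cancellations, and Bruned and Clarisse \cite{BC} describe the reduction of molecules as a Kruskal-type algorithm.

\subsubsection{1D results}
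The proof in \cite{V} splices out irregular chains, runs an algorithm with ten operations on the molecule, and matches its unfavorable steps with favorable ones. Deng, Ionescu and Pusateri \cite{DIP}, working on water waves, combined the cancellation of irregular chains with a cutting and removal algorithm. They reached the time $\alpha^{-4/3}$ and pointed out that their analysis gives existence for \eqref{eq-MMT} on that scale. Their algorithm was adapted to the $\beta$-FPUT chain by Vassilev and Wu \cite{VW}, and to the quasilinear MMT equation by L\"u \cite{Lu}.

The paper \cite{DIP} also exhibits diagrams that diverge beyond $\alpha^{-4/3}$, and leaves open whether they cancel. This does not conflict with our theorems, because we apply an identity to the full iterates before estimating any diagram.

\subsubsection{Ideas used here}
Trees, couples and distinguished leaves come from \cite{DH1,DH2}. The splitting of nodes in Section \ref{sec-count} is the cutting operation of \cite{DH3,DIP}. Lemma \ref{lem-vc} is a version of the counting estimates of \cite{V}. Lemma \ref{lem-time}, and the use of cycles to describe free wave numbers, follow \cite{EY,LS}. Unitarity has been used to cancel self-pairings for Hartree equations with Gibbs data, by Bourgain \cite{B} and by Deng, Nahmod and Yue \cite{DNY}. Closing a bootstrap with a high Sobolev bound and an accurate low-norm approximation is as in \cite{DIP,Lu}.

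\subsection{High-level proof overview}
We approximate the solution by finitely many Picard iterates. Section \ref{sec-prep} states the estimates we need, and Section \ref{sec-vc} proves two elementary lemmas. Three steps follow.
\begin{itemize}
\item \textbf{Cancellation} (Section \ref{sec-cancel}). Interactions with $|p|\lesssim h:=T^{-2/3}$ form a Hermitian potential, whose propagator $U$ satisfies $UU^*=I$. Hence, when the data are paired with themselves through $U$ and $U^*$, a constant may be subtracted from the spectrum. This gains a factor $h$. The part of the identity that is linear in the potential corresponds to the irregular chain cancellation. With the whole identity, no chains have to be identified, twisted or spliced.
\item \textbf{Counting} (Section \ref{sec-count}). We cut a couple at its long-wave interactions. In each component we reveal the wave numbers one vertex at a time. A dimension count gives a gain of $T^{-1/3}$ per vertex. The only components that fall short are the self-pairings just described.
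\item \textbf{Remainder} (Section \ref{sec-rem}). The derivative of the approximate solution with respect to the data almost solves the linearized equation. A symplectic matrix has the same norm as its inverse, so this bounds the linearized propagator between any two times. No Neumann series is needed.
\end{itemize}
Section \ref{sec-thm} computes the second-order term and proves the theorems.

\section{Preparations}\label{sec-prep}

\subsection{Parameters, notations, and norms}
Throughout, $L$ is large and
\begin{equation}\label{eq-T}
L^\epsilon\le T\le L^{\frac32\gamma-\epsilon},\qquad T\le L^{1-\epsilon}\ \text{ if }\sigma\ne2 .
\end{equation}
Set
\[
\eta=T^{-1/3},\quad h=\eta^2,\quad \rho=\alpha T\eta,\quad B=200/\sigma,\quad N=\lceil2B/\epsilon\rceil,\quad D=L^\theta .
\]
Then $Lh\ge1$, $\rho\le L^{-2\epsilon/3}$ and $\rho^N\le L^{-B}$. The number $\theta>0$ is small in terms of $\sigma$ and $\epsilon$.

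Constants in $\lesssim$ and $O(\cdot)$ may depend on all fixed parameters, but not on $L$, $T$, times or wave numbers. We write $X\lea Y$ if $X\lesssim D^CY$ with $C$ depending only on $\sigma$ and $\epsilon$. An event has \emph{overwhelming probability} if its complement has probability $O(L^{-A})$ for every $A$.

For sequences on $\Z_L$, let $\|f\|_{H^s}^2=\sum_k\langle k\rangle^{2s}|f_k|^2$. We use $\|\cdot\|$ for the $\ell^2$ norm and its operator norm. Let $\Pi$ be the projection onto the finite set $\Lambda=\Z_L\cap[-L^B,L^B]$. We write $z^+=z$ and $z^-=\bar z$.

\subsection{Preliminary reductions}
On $\R/L\Z$ the space $H^1$ is an algebra and embeds in $L^\infty$, uniformly in $L\ge1$. The data are almost surely smooth. So \eqref{eq-MMT} has a smooth local solution, which persists while its $H^3$ norm is bounded. The mass $M=L^{-1}\|u\|_{L^2}^2$ is conserved. For $\sigma=2$ the solution is global, by conservation of mass and energy.

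The profile $a_k(t)=e(t\omega(k))e^{-2i\alpha Mt}\,\widehat u(t,k)$ solves $\partial_ta=\Cc(a,a,a)$, where
\begin{equation}\label{eq-C}
\Cc[\mu](f_1,f_2,f_3)_k=\frac{i\alpha}L\sum_{k_1-k_2+k_3=k}\mu(p,q)\,e(-t\Omega)\,(f_1)_{k_1}\overline{(f_2)_{k_2}}(f_3)_{k_3}
\end{equation}
and $\Cc=\Cc[1-\one_{p=0}-\one_{q=0}]$. Young's inequality and $\|f\|_{\ell^1}\lesssim L^{1/2}\|f\|_{H^1}$ give
\begin{equation}\label{eq-tri}
\|\Cc(f_1,f_2,f_3)\|\lesssim\|f_j\|\prod_{l\ne j}\|f_l\|_{H^1},\qquad j=1,2,3 .
\end{equation}

\subsection{Ansatz}
For $z\in\mathbb C^\Lambda$ define polynomials in $(z,\bar z)$ by
\begin{equation}\label{eq-J}
\J_0=z,\qquad \J_n(t)=\sum_{n_1+n_2+n_3=n-1}\int_0^t\Pi\,\Cc(\J_{n_1},\J_{n_2},\J_{n_3})\diff s,\qquad \J=\sum_{n=0}^N\J_n .
\end{equation}
Fix a smooth $0\le\varphi\le1$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$, and put $\nu=\varphi(\cdot/D)\nin$. Every Schwartz seminorm of $\nin-\nu$ is $O(L^{-A})$ for every $A$. In all estimates, the $\J_n$ and their derivatives are evaluated at
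\[
z_k=\sqrt{\nu(k)}\,g_k .
\]
Regarding vectors as columns, define
\[
\Gamma_n=\sum_{n_1+n_2=n}\J_{n_1}\J_{n_2}^*,\qquad S_n(t,k)=\E\,(\Gamma_n(t))_{kk}.
\]

\subsection{The main estimates}

\begin{proposition}[Bound on iterates]\label{prop-iter}
For $0\le n\le N$, $0\le t\le T$ and $k,\ell\in\Lambda$,
\begin{equation}\label{eq-iter}
\E|(\J_n)_k|^2+\E|\partial_{z_\ell}(\J_n)_k|^2+\E|\partial_{\bar z_\ell}(\J_n)_k|^2\lea\rho^{2n}.
\end{equation}
If $n\ge1$, then also
\begin{equation}\label{eq-Sn}
|S_n(t,k)|\lea\eta\rho^n=\alpha^2T\rho^{n-2}.
\end{equation}
\end{proposition}

\begin{proposition}[Bound on the remainder]\label{prop-rem}
With overwhelming probability the solution is smooth on $[0,T]$, and $\|a-\J\|_{H^3}\le L^{-10}$ there.
\end{proposition}

\begin{proposition}[Lowest iterates]\label{prop-low}
We have $S_0=\nu$ and $S_1=0$. There is $c=c(\sigma,\epsilon)>0$ such that, for $L^\epsilon\le t\le T$ and $k\in\Z_L$,
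\[
|S_2(t,k)-2\alpha^2t\,\K(\nin)(k)|\lea L^{-c}\alpha^2t .
\]
\end{proposition}

\section{Counting estimates}\label{sec-vc}

Away from the origin, $\omega''$ has constant sign and $|\omega''(x)|\gtrsim\langle x\rangle^{-2}$. We claim that
\begin{equation}\label{eq-gap}
|\omega'(x+p)-\omega'(x)|\gtrsim\langle x\rangle^{-2}\min(|p|,1),\qquad x\ne0,-p .
\end{equation}
If $\sigma>1$, or if $x$ and $x+p$ have the same sign, integrate $\omega''$. Otherwise $\sigma<1$ and the left side is at least $|\omega'(x)|\gtrsim\langle x\rangle^{-1}$. In particular, for $p\neq0$ the function $\omega(x+p)-\omega(x)$ is strictly monotone on each of the three intervals cut out by $0$ and $-p$.

\begin{lemma}[Counting at one vertex]\label{lem-vc}
Fix $\beta\in\R$, and consider quadruples in $\Lambda$ with
\[
k=k_1-k_2+k_3,\qquad |p|,|q|>h,\qquad|\Omega-\beta|\le T^{-1}.
\]
Suppose that one entry is prescribed and at least two of the other three are $O(D)$. Then the number of quadruples is $\lea L^2\eta^3$. If a second entry is prescribed as well, the number is $\lea L\eta$.
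\end{lemma}

\begin{proof}
Suppose two entries are prescribed. One of the other two, say $x$, is $O(D)$ and determines the last. Up to a sign and an additive constant, $\Omega$ has one of two forms.

The first is $\omega(x+y)-\omega(x)$, where $y\in\{\pm p,\pm q\}$ is fixed. By \eqref{eq-gap}, the number of $x$ is
\begin{equation}\label{eq-2vc}
\lea1+\frac L{T\min(|y|,1)}\lesssim L\eta .
\end{equation}
The second is $\omega(x)+\omega(y-x)$ with $y$ fixed. On each of at most three intervals, its second derivative has constant sign and size $\gtrsim D^{-2}$. So $x$ lies in $O(1)$ intervals of length $\lea T^{-1/2}\le\eta$. This proves the second assertion.

For the first, we may assume by symmetry that $k$ is prescribed and $k_3=O(D)$. If $\sigma\ne2$, sum the first bound in \eqref{eq-2vc} over $k_3\ne k$, with $|y|=|k-k_3|$. The result is $\lea L+L^2/T\lesssim L^2\eta^3$, since $T\le L$. If $\sigma=2$, then $\Omega=-2pq$. The nonzero integer $(Lp)(Lq)$ is of size $O(L^{2B+2})$ and takes $O(L^2/T)$ values. By the divisor bound, each value has $O(D)$ factorizations.
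\end{proof}

\begin{lemma}[Time integrals]\label{lem-time}
Let $1\le n\le 2N$ and $0\le t\le T$. Let $\mathcal D\subset[0,t]^n$ be defined by inequalities of the form $t_j<t_l$. There is $w:\Z^n\to[0,\infty)$ such that
\[
\Bigl|\int_{\mathcal D}e\Bigl(\sum_j\lambda_jt_j\Bigr)\diff t_1\cdots\mathrm dt_n\Bigr|\lesssim T^nw(m)\qquad\text{if }|T\lambda-m|_\infty\le1,
\]
and $\sum_{|m|_\infty\le R}w(m)\lesssim(\log R)^{n+1}$ for $R\ge2$.
\end{lemma}

\begin{proof}
Splitting $\mathcal D$ into simplices, we may take $\mathcal D=\{t_1<\dots<t_n\}$. Put $\mu_j=\sum_{l>j}\lambda_l$ and $f_j(s)=\one_{s>0}e^{-s/T}e(\mu_js)$ for $0\le j\le n$. The integral equals $e^{t/T}(f_0*\dots*f_n)(t)$, and $|\widehat{f_j}(\xi)|\lesssim T\langle T(\xi-\mu_j)\rangle^{-1}$. Fourier inversion gives the bound with
\[
w(m)=\int_\R\langle x\rangle^{-1}\prod_{j=0}^{n-1}\Bigl\langle x-\sum_{l>j}m_l\Bigr\rangle^{-1}\diff x .
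\]
The partial sums determine $m$. Hence the sum of $w$ is at most
\[
\int_\R\langle x\rangle^{-1}\Bigl(\sum_{y\in\Z,\ |y|\le nR}\langle x-y\rangle^{-1}\Bigr)^n\diff x\lesssim(\log R)^{n+1}.\qedhere
\]
\end{proof}

\section{Stage 1: Cancellation}\label{sec-cancel}

\subsection{The long-wave potential}
In the term of \eqref{eq-J} indexed by $(n_1,n_2,n_3)$, split the symbol as
\[
1-\one_{p=0}-\one_{q=0}=\chi_{n_1+n_2}(p)+\chi_{n_2+n_3}(q)+r_{n_1n_2n_3}(p,q),
\]
where $\chi_m(p)=\one_{0<|p|\le(m+1)h}$ and
\begin{equation}\label{eq-r}
r_{n_1n_2n_3}=1-\one_{|p|\le(n_1+n_2+1)h}-\one_{|q|\le(n_2+n_3+1)h}.
\end{equation}
If $r_{n_1n_2n_3}\ne0$, the two inequalities in \eqref{eq-r} both hold or both fail. We call these the \emph{small} case and the \emph{large} case. The growth of the thresholds with the order will be used in Step 3 of the proof of Proposition \ref{prop-count}.

By the symmetry $1\leftrightarrow3$, the two terms containing $\chi$ contribute equally to \eqref{eq-J}. Therefore
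\[
\partial_t\J_n=i\sum_{m+j=n-1}V_m\J_j+F_n,\qquad
F_n=\sum_{n_1+n_2+n_3=n-1}\Pi\,\Cc[r_{n_1n_2n_3}](\J_{n_1},\J_{n_2},\J_{n_3}),
\]
where $V_m$ is the $\Lambda\times\Lambda$ matrix
\begin{equation}\label{eq-V}
(V_m)_{kk_3}=\frac{2\alpha}L\chi_m(k-k_3)\sum_{k_1-k_2=k-k_3}e(-t\Omega)(\Gamma_m)_{k_1k_2}.
\end{equation}
This matrix is Hermitian. Indeed $\Gamma_m$ is Hermitian, $\chi_m$ is even, and the exchange $(k,k_1)\leftrightarrow(k_3,k_2)$ reverses the sign of $\Omega$.

Define matrices $U_n$ and vectors $Y_n$ by $U_0=I$, $Y_0=0$ and
\begin{equation}\label{eq-UY}
U_n=\int_0^ti\sum_{m+j=n-1}V_mU_j\diff s,\qquad
Y_n=\int_0^t\Bigl(i\sum_{m+j=n-1}V_mY_j+F_n\Bigr)\diff s .
\end{equation}
By induction, $\J_n=U_nz+Y_n$.

\begin{lemma}[Unitarity]\label{lem-unit}
If $m\ge1$ or $k_1\ne k_2$, then
\begin{equation}\label{eq-Gamma}
\begin{split}
(\Gamma_m)_{k_1k_2}=\sum_{j+l=m}\Bigl[&U_j\bigl(zz^*-\nu(k_2)I\bigr)U_l^*\\
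&+U_jz\,Y_l^*+Y_j(U_lz)^*+Y_jY_l^*\Bigr]_{k_1k_2}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Let $P_m=\sum_{j+l=m}U_jU_l^*$, so that $P_0=I$. For $m\ge1$ we have $P_m(0)=0$. Since each $V_j$ is Hermitian,
\[
\partial_tP_m=i\sum_{j+l=m-1}[V_j,P_l].
\]
By induction $P_m=0$ for $m\ge1$. The quantity subtracted in \eqref{eq-Gamma} is $\nu(k_2)(P_m)_{k_1k_2}=0$.
\end{proof}

\subsection{Trees}

\begin{definition}[Trees and decorations]
A \emph{tree} is a rooted ternary tree in which each branching node is labelled \emph{slow} or \emph{fast}. Its \emph{order} is the number of branching nodes. The root has sign $+$ unless stated otherwise. The children $\fn_1,\fn_2,\fn_3$ of a node $\fn$ of sign $\zeta_\fn$ have signs $\zeta_\fn,-\zeta_\fn,\zeta_\fn$.

A \emph{$k$-decoration} assigns $k_\fn\in\Lambda$ to every node, with value $k$ at the root and $k_\fn=k_{\fn_1}-k_{\fn_2}+k_{\fn_3}$ at each branching node. It defines $p_\fn,q_\fn,\Omega_\fn$ by \eqref{eq-pq}. If the three subtrees of $\fn$ have orders $n_1,n_2,n_3$, put
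\[
c_\fn=2\chi_{n_1+n_2}(p_\fn)\ \text{ for slow }\fn,\qquad c_\fn=r_{n_1n_2n_3}(p_\fn,q_\fn)\ \text{ for fast }\fn .
\]
The decoration is \emph{admissible} if every $c_\fn$ is nonzero.
\end{definition}

\begin{definition}[Twins]
Start at a node and pass to the third child for as long as the current node is slow. If this ends at a leaf, the starting node is \emph{linear} and the leaf is its \emph{foot}. In particular a leaf is its own foot. If the children $\fn_1,\fn_2$ of a slow node $\fn$ are both linear, their feet $\fl,\fl'$ are \emph{twins}. Twins have opposite signs, and different pairs of twins are disjoint.

For a decoration, let $Z$ be the product of the factors
\begin{equation}\label{eq-twin}
z_{k_\fl}^{\zeta_\fl}z_{k_{\fl'}}^{\zeta_{\fl'}}-\one_{k_\fl=k_{\fl'}}\,\nu(k_{\fn_2})
\end{equation}
over all pairs of twins, and of $z_{k_\fl}^{\zeta_\fl}$ over all other leaves.
\end{definition}

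\begin{lemma}[Expansion]\label{lem-trees}
For every $z\in\mathbb C^\Lambda$, $(\J_n)_k(t)$ is the sum over trees $\Tt$ of order $n$ of
\begin{equation}\label{eq-tree}
\Bigl(\frac\alpha L\Bigr)^n\sum_{k\text{-decorations}}Z\int_{\mathcal D}\prod_\fn i\zeta_\fn c_\fn\,e(-\zeta_\fn t_\fn\Omega_\fn)\diff t_\fn .
\end{equation}
The product is over branching nodes, and $\mathcal D\subset[0,t]^n$ is the set where each has an earlier time than its parent.

For $n\ge1$, $(\Gamma_n)_{kk}$ is the sum of the same expressions over pairs of trees of total order $n$, whose roots have signs $+,-$ and value $k$. In this case, if both roots are linear, their feet also count as twins, with $\nu(k)$ in \eqref{eq-twin}.
\end{lemma}

\begin{proof}
Unfold the recursions \eqref{eq-UY}, \eqref{eq-V} and \eqref{eq-Gamma}, by induction on the order. The last applies inside \eqref{eq-V} because $\chi_m(0)=0$. Each occurrence of $F_n$ creates a fast node. Each occurrence of $V_m$ creates a slow node, whose first two subtrees come from $\Gamma_m$ and whose third is the object on which $V_m$ acts.

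Thus $U_nz$ produces exactly the trees with a linear root, the displayed $z$ sitting at the foot, and $Y_n$ produces the others. The first term in \eqref{eq-Gamma} is the case of two linear subtrees, and it gives their feet the factor \eqref{eq-twin}. One more use of \eqref{eq-Gamma}, with $m=n$ and $k_1=k_2=k$, proves the second assertion.
\end{proof}

\subsection{Expectations}
A \emph{pairing} partitions a set of leaves into pairs of opposite sign. A decoration \emph{respects} it if paired leaves carry equal wave numbers. Let $\tau(\mathscr P)$ be the number of pairs of a pairing $\mathscr P$ that are twins.

\begin{lemma}\label{lem-wick}
Consider two admissibly decorated trees of order at most $N$. Let $Z$ be a product over a set of their leaves, consisting of twin factors \eqref{eq-twin} and single factors $z_{k_\fl}^{\zeta_\fl}$. Then $Z=0$ unless all these leaves have $|k_\fl|\le2D$. Moreover,
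\[
|\E Z|\lesssim\sum_{\mathscr P}h^{\tau(\mathscr P)},
\]
where the sum is over the pairings of these leaves that the decoration respects.
\end{lemma}

\begin{proof}
Write \eqref{eq-twin} as
\[
\sqrt{\nu(k_\fl)\nu(k_{\fl'})}\,\bigl(g_{k_\fl}^{\zeta_\fl}g_{k_{\fl'}}^{\zeta_{\fl'}}-\one_{k_\fl=k_{\fl'}}\bigr)
+\one_{k_\fl=k_{\fl'}}\bigl(\nu(k_{\fl'})-\nu(k_{\fn_2})\bigr).
\]
Each step from $\fn_2$ to its foot $\fl'$ changes the wave number by $O(h)$. So the second summand is $O(h)$, and it vanishes unless $|k_{\fl'}|\le2D$.

Expand the product. It remains to consider a product of single factors $g^\pm$ and centered twin factors. We claim that its expectation lies between zero and the number of respected pairings that use none of these twin pairs. For Gaussians it equals that number, by Wick's formula. For random phases, $g_k\bar g_\ell-\one_{k=\ell}=\one_{k\ne\ell}\,g_k\bar g_\ell$. The expectation is then $0$ or $1$, and when it is $1$ such a pairing exists.
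\end{proof}

\section{Stage 2: Counting}\label{sec-count}

\subsection{The graph of a couple}
A \emph{couple} consists of two trees with root signs $+,-$ and a pairing of all their leaves. Its order is the sum of the two orders. A $k$-decoration of it is a $k$-decoration of both trees that respects the pairing.

\begin{definition}[Caps and relays]
The \emph{graph} of a couple is built as follows.
\begin{enumerate}
\item Join both roots to a new parent $o$.
\item Delete each pair of paired leaves, and fuse their two edges into one.
\item Split each slow node $\fn$ into two vertices of degree two. Its \emph{cap} keeps the edges to $\fn_1$ and $\fn_2$. Its \emph{relay} keeps the edges to the parent and to $\fn_3$.
\end{enumerate}
The vertex $o$ also counts as a cap. A component is \emph{trivial} if it has exactly one cap and no fast node.
\end{definition}

Moving upward from any vertex, one reaches a cap. So every component contains a cap. In a trivial component, the two edges at the cap descend through relays to two leaves paired with each other. \emph{If that cap is not $o$, these leaves are twins.}

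Give the edge above a node $\fn$ the value $k_\fn$. Orient it upward if $\zeta_\fn=+$ and downward otherwise. This is consistent on fused edges, and every vertex has equal in-degree and out-degree. The net flow vanishes at $o$ and at the fast nodes. At the cap and the relay of a slow node $\fn$ it takes the two opposite values $\pm p_\fn$.

Recall that a \emph{circulation} is a real function on the edges with zero net flow at every vertex. Circulations are spanned by the unit flows around simple, not necessarily directed, cycles. On a connected graph they form a space of dimension $\#\text{edges}-\#\text{vertices}+1$.

\begin{proposition}\label{prop-count}
Take a couple of order $n\le2N$ whose graph has $c_0$ trivial components. Fix $k\in\Lambda$ and real numbers $\beta_\fn$. Consider admissible $k$-decorations such that
\begin{enumerate}
\item[(i)] $|\Omega_\fn-\beta_\fn|\le T^{-1}$ at every fast node;
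\item[(ii)] $|k_\fl|\le2D$ at every leaf, except possibly at one distinguished pair that joins the two trees.
\end{enumerate}
Their number is $\lea(L\eta)^n\eta^{1-c_0}$.
\end{proposition}

\begin{proof}
All wave numbers are $O(D)$, except perhaps on the two paths from the distinguished leaves to $o$, where they are $\pm k+O(D)$. If one of these paths enters a slow node $\fn$ through $\fn_1$ or $\fn_2$, then $p_\fn=O(h)$ forces $k=O(D)$, and all wave numbers are $O(D)$. Otherwise the two paths form a cycle of the graph through $o$, which we call the \emph{stem}. In every case, wave numbers off the stem are $O(D)$.

\smallskip
\emph{Step 1: the slow nodes.}
Suppose there are $s$ slow nodes and $c$ components. Form a graph whose vertices are the components, with an edge joining the cap and the relay of each slow node. It is connected. The net flows in any component sum to zero, so the numbers $p_\fn$, with suitable signs, form a circulation on this graph. They are therefore determined by $s-c+1$ of them, and there are $O((Lh)^{s-c+1})$ choices. Fix them.

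Next choose a \emph{seed} edge in each component and fix its value. In the component of $o$ we take an edge at $o$, whose value is $k$. Every other seed has $O(LD)$ possible values.

\smallskip
\emph{Step 2: a component $G$ with $f$ fast nodes now has $\lea(L\eta)^f$ decorations.}
Call a maximal path through vertices of degree two a \emph{strand}. One value on a strand determines all the others. Since $G$ is connected, we can list its fast nodes as $v_1,\dots,v_f$ so that each has an \emph{entry} half-edge, whose strand contains the seed or ends at an earlier node. If $G$ contains the stem, begin with the fast nodes on the stem, in order, entering along the stem. At each node, at least two of the three half-edges other than the entry then carry values $O(D)$.

Let $X_j$ be the space of circulations on $G$ that vanish on the seed and on all edges at $v_1,\dots,v_j$. Put $d_j=\dim X_{j-1}-\dim X_j$. The circulations on $G$ have dimension $f+1$. The seed lies on a cycle, because all degrees are even. Hence $\dim X_0=f$, while $X_f=0$, and so
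\[
d_1+\dots+d_f=f .
\]

Suppose the values at $v_1,\dots,v_{j-1}$ have been fixed. Two decorations of $G$ then differ by an element of $X_{j-1}$. So the four values at $v_j$ lie in a fixed affine space of dimension $d_j$. The entry value is known and the net flow is zero, so $d_j\le2$. If $d_j=0$ there is at most one choice. If $d_j=1$, then two of the four values are known. Indeed, $X_{j-1}$ is the space of circulations of a subgraph, so it is spanned by simple cycles, and a simple cycle through $v_j$ uses two half-edges there.

In the small case all four values are within $O(h)$ of the entry value, which leaves $O((Lh)^{d_j})$ choices. In the large case, Lemma \ref{lem-vc} leaves $\lea L\eta$ choices if $d_j=1$, and $\lea L^2\eta^3$ if $d_j=2$. Thus $v_j$ costs $\lea(L\eta)^{d_j}$, which proves the claim. Since $h=\eta^2$, we have also shown:
\begin{equation}\label{eq-extra}
\text{an extra $\eta$ is gained if $d_j=2$, or if $d_j=1$ and only the small case occurs.}
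\end{equation}

\smallskip
\emph{Step 3: if $G$ has one cap and $f\ge1$, then \eqref{eq-extra} applies at $v=v_1$.}
Detach the four half-edges at $v$ from one another. Each resulting piece of $G$ contains as many incoming as outgoing ones, so there are one or two pieces. If there is one, any two half-edges other than the entry lie on a cycle in $X_0$, and $d_1=2$.

Suppose there are two. The piece without the entry gives a cycle in $X_0$, so $d_1\ge1$. The only cap of $G$ is reached by moving upward from $v$, so it lies in the piece containing the upper half-edge. The other piece $G'$ is attached to two children of $v$ with opposite signs. Say these are the first and second; the other case is the same with $q_v$ in place of $p_v$. Summing the net flows over $G'$ gives
\[
p_v=\sum_\fm\pm p_\fm ,
\]
where $\fm$ runs over the slow nodes whose relays lie in $G'$.

By admissibility $|p_\fm|\le h|\mathcal N_\fm|$, where $\mathcal N_\fm$ consists of $\fm$ and the branching nodes of its first two subtrees. Since $G'$ has no cap, the upward path from any of these relays reaches $v$ without meeting a cap. Hence the sets $\mathcal N_\fm$ are disjoint and lie in the first two subtrees of $v$. If those subtrees have orders $n_1,n_2$, we obtain $|p_v|\le(n_1+n_2)h$. By \eqref{eq-r}, only the small case occurs.

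\smallskip
\emph{Step 4: the product.}
There are $s+1$ caps. So we can distribute the cost in Step 1 by charging $(Lh)^{m-1}$ to each component with $m$ caps. Charge every component a factor $L$ for its seed as well. With Step 2, a component with $m$ caps and $f$ fast nodes costs
\[
\lea(Lh)^{m-1}\,L\,(L\eta)^f=(L\eta)^{m+f}\eta^{m-2}.
\]
For $m\ge2$ this is at most $(L\eta)^{m+f}$. For $m=1$ and $f\ge1$, Step 3 gives the same bound. Only trivial components lose a factor $\eta^{-1}$. The numbers $m+f$ sum to $n+1$, and the seed at $o$ was in fact free. The total is $\lea L^{-1}(L\eta)^{n+1}\eta^{-c_0}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-iter}}
The case $n=0$ is clear. By Lemma \ref{lem-trees} and the triangle inequality, it is enough to prove \eqref{eq-iter} for one tree. Differentiating \eqref{eq-tree} in $z_\ell$ or $\bar z_\ell$ gives $O(1)$ terms, which we also treat separately. In each of them one leaf is distinguished and carries the factor $\one_{k_\fl=\ell}$, and its twin, if any, carries a single factor. Multiplying a term by its conjugate gives a sum over decorations of two trees with opposite root signs. Their distinguished leaves, if present, have opposite signs and equal values, and we pair them. For \eqref{eq-Sn}, Lemma \ref{lem-trees} provides the two trees directly.

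Let $n'$ be the total order, which is $2n$ for \eqref{eq-iter} and $n$ for \eqref{eq-Sn}. Apply Lemma \ref{lem-wick} to the undistinguished leaves. Then sort the decorations by the integer parts of the numbers $-\zeta_\fn T\Omega_\fn=O(L^{2B+2})$. By Lemma \ref{lem-time} and Proposition \ref{prop-count}, each pairing contributes
\[
\lea\Bigl(\frac{\alpha T}L\Bigr)^{n'}h^\tau(L\eta)^{n'}\eta^{1-c_0}=\rho^{n'}\eta^{1+2\tau-c_0}.
\]
Every trivial component whose cap is not $o$ contains a pair of paired twins. So $c_0\le\tau+1$, and \eqref{eq-iter} follows. In the expansion of $(\Gamma_n)_{kk}$ the same is true when the cap is $o$. There $c_0\le\tau$, which gives \eqref{eq-Sn}.\qed

\section{The remainder}\label{sec-rem}

\subsection{Pathwise bounds}
The following is the standard consequence of the hypercontractive inequalities of Nelson \cite{N} for Gaussians and Weissler \cite{W} for the circle.

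\begin{lemma}[Hypercontractivity]\label{lem-hyper}
If $X$ is a polynomial of degree at most $d$ in the $g_k$ and $\bar g_k$, then $\E|X|^r\le(r-1)^{dr/2}(\E|X|^2)^{r/2}$ for all $r\ge2$.
\end{lemma}

Let $\J_n'$ be the derivative of $\J_n$ in $z$, a real-linear map of $\mathbb C^\Lambda$. By \eqref{eq-iter}, Lemma \ref{lem-hyper} and Markov's inequality, each entry of $\J_n(t)$ and $\J_n'(t)$ is $\lea\rho^n$ with overwhelming probability. A union bound makes this simultaneous over all entries and any grid of times of polynomial size in $L$. On the event $\max_{|k|\le D}|g_k|\le L$, the time derivatives of the entries are bounded by a fixed power of $L$. As $\rho^n\ge L^{-N}$, a fine enough grid gives the bound on all of $[0,T]$.

By \eqref{eq-J}, $\J_n$ is supported in $|k|\lesssim D$, and the $(k,\ell)$ entry of $\J'_n$ vanishes unless $k=\pm\ell+O(D)$. We use Schur's test for $\J_n'$, and Markov's inequality for $a(0)-z$. For small $\theta$ this gives an event $E$ of overwhelming probability on which
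\begin{equation}\label{eq-E}
\|\J_n\|_{H^4}\le L\rho^n,\qquad\|\J_n'\|\le L^2\rho^n,\qquad\|a(0)-z\|_{H^4}\le L^{-B}
\end{equation}
for all $n\le N$ and $t\le T$. The rest of this section is deterministic and takes place on $E$. We use freely that $T\le L^2$.

\subsection{The linearized flow}
We have $\partial_t\J=\Pi\,\Cc(\J,\J,\J)-\mathscr R$, where $\mathscr R$ is the sum of $\Pi\,\Cc(\J_{n_1},\J_{n_2},\J_{n_3})$ over $n_j\le N$ with $n_1+n_2+n_3\ge N$. This is an identity in $z$. Differentiating it gives
\begin{equation}\label{eq-lin}
\partial_t\J'=\mathscr L\J'-\mathscr R',\qquad\J'(0)=I,
\end{equation}
where $\mathscr L(t)$ is the derivative at $y=\J(t)$ of the map $y\mapsto\Pi\,\Cc(y,y,y)$ on $\mathbb C^\Lambda$. By \eqref{eq-tri} and \eqref{eq-E},
\[
\|\mathscr R\|\lesssim L^{3-B},\qquad\|\mathscr R'\|\lesssim L^{4-B}.
\]

\begin{lemma}\label{lem-flow}
Let $\partial_t\Phi=\mathscr L\Phi$ with $\Phi(0)=I$. Then $\|\Phi(t)\|=\|\Phi(t)^{-1}\|\lesssim L^2$ on $[0,T]$.
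\end{lemma}

\begin{proof}
Use the real inner product $(f,g)=\operatorname{Re}\sum f_k\bar g_k$. The field $\Pi\,\Cc(y,y,y)$ is $i$ times the gradient of the real quartic form $\frac14(-i\Cc(y,y,y),y)$. So $\mathscr L$ is $i$ times a symmetric map. It follows that $\Phi^{\mathsf T}i\Phi=i$, and hence $\|\Phi^{-1}\|=\|\Phi\|$. By \eqref{eq-lin},
\[
\Phi(t)=\J'(t)+\int_0^t\Phi(t)\Phi(s)^{-1}\mathscr R'(s)\diff s .
\]
Thus $X(t)=\sup_{s\le t}\|\Phi(s)\|$ satisfies $X\lesssim L^2+L^{6-B}X^2$. Since $X$ is continuous, $X(0)=1$ and $B\ge100$, we get $X\lesssim L^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-rem}}
A crude energy estimate controls the wave numbers outside $\Lambda$.

\begin{lemma}\label{lem-energy}
Let $u$ be a smooth solution on $[0,t_*]\subset[0,T]$ with $\|u(0)\|_{H^4}\lesssim L$ and $\|u\|_{H^3}\lesssim L$. Then $\|u\|_{H^{3+\sigma/2}}\lesssim L^5$ on $[0,t_*]$.
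\end{lemma}

\begin{proof}
The function $v=\partial_x^3u$ solves $\partial_tv=-i\mathcal Hv+f$, where
\[
\mathcal Hv=(2\pi)^{1-\sigma}|\nabla|^\sigma v-\alpha(2|u|^2v+u^2\bar v)
\]
and $f$ is cubic with at most two derivatives on each factor. So $\|f\|_{H^1}\lesssim L^3$, and \eqref{eq-MMT} gives $\|\partial_tu\|_{H^1}\lesssim L^3$. The operator $\mathcal H$ is symmetric for the real inner product. With $X=\sup_{t\le t_*}\|v\|_{H^{\sigma/2}}$, it follows that
\[
\partial_t(\mathcal Hv,v)=((\partial_t\mathcal H)v,v)+2(\mathcal Hv,f)=O(L^6+L^3X).
\]
Also $\|v\|_{H^{\sigma/2}}^2\lesssim|(\mathcal Hv,v)|+L^4$, and $(\mathcal Hv,v)=O(L^4)$ at time zero. Hence $X^2\lesssim L^8+L^5X$.
\end{proof}

Let $b=a-\J$. Suppose the solution is smooth on $[0,t_*]\subset[0,T]$ and $\|b\|_{H^3}\le L^{-10}$ there. By \eqref{eq-E} and Lemma \ref{lem-energy},
\[
\|b\|_{H^{3+\sigma/2}}\lesssim L^5,\qquad\|(1-\Pi)b\|\lesssim L^{5-3B}.
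\]
We have $\partial_t\Pi b=\mathscr L\Pi b+\mathscr G$. The forcing $\mathscr G$ consists of $\mathscr R$, the terms linear in $(1-\Pi)b$, and the terms at least quadratic in $b$. By \eqref{eq-tri},
\[
\|\mathscr G\|\lesssim L^{3-B}+L^{7-3B}+L^{-9}\|b\| .
\]
Duhamel's formula and Lemma \ref{lem-flow} give
\[
\sup_{t\le t_*}\|b\|\lesssim L^{9-B}+L^{-3}\sup_{t\le t_*}\|b\|,
\]
so $\|b\|\lesssim L^{9-B}$. Interpolate between $\ell^2$ and $H^{3+\sigma/2}$, noting that $\frac\sigma{6+\sigma}\ge\frac\sigma8$. This yields
\[
\|b\|_{H^3}\lesssim L^{5-(B-9)\sigma/8}\le L^{-17},
\]
which improves the assumption. Since $\|b(0)\|_{H^3}\le L^{-B}$, continuity and the local theory extend the solution and the bound to $[0,T]$.\qed

\section{Proof of the main theorems}\label{sec-thm}

\subsection{Proof of Proposition \ref{prop-low}}
Clearly $S_0=\nu$. The projection $\Pi$ has no effect here, because the iterates are supported in $|k|\lesssim D$. By \eqref{eq-J},
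\[
\partial_tS_n=2\operatorname{Re}\frac{i\alpha}L\sum_{pq\ne0}e(-t\Omega)\sum_{n_0+\dots+n_3=n-1}\E\Bigl[(\J_{n_1})_{k_1}\overline{(\J_{n_2})_{k_2}}(\J_{n_3})_{k_3}\overline{(\J_{n_0})_k}\Bigr].
\]
The terms with $pq=0$ have dropped out, since there $\Omega=0$ and the inner sum is real. In the remaining terms $\{k_1,k_3\}$ and $\{k_2,k\}$ are disjoint. This gives $S_1=0$.

For $n=2$, consider the term with $\J_1$ at $k_1$. Its three inputs must be $(k_2,k_3,k)$ or $(k,k_3,k_2)$, and the expectation is $\frac{2i\alpha}L\nu\nu_2\nu_3\int_0^te(s\Omega)\diff s$. The only exception is that, for random phases and $k_2=k$, the factor $2$ becomes $1$. Adding the three analogous terms and integrating in time, we obtain
\begin{equation}\label{eq-S2}
S_2=\frac{2\alpha^2}{L^2}\sum_{p,q}W_\nu\,\Delta_t(\Omega)+O\Bigl(\frac{\alpha^2}{L^2}\sum_{0<|p|=|q|\le6D}\Delta_t(\Omega)\Bigr),\qquad\Delta_t(s)=\frac{\sin^2\pi ts}{(\pi s)^2}.
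\end{equation}
For $\sigma\ne2$ the error is $\lea\alpha^2t^2/L\le L^{-\epsilon}\alpha^2t$. For $\sigma=2$ the sum in it is $\lesssim\sum_{p\ne0}\min(t^2,p^{-4})\lesssim Lt^{3/2}$, so the error is $\lesssim L^{-1/4}\alpha^2t$.

The function $W_\nu$ is supported where all four wave numbers lie in $(-3D,3D)$. It has bounded derivatives and vanishes when $pq=0$.

\smallskip
\emph{The case $\sigma>1$.} On the support of $W_\nu$,
\[
|\Omega|=\Bigl|\int_0^p\!\!\int_0^q\omega''(k_2+x+y)\diff y\diff x\Bigr|\gtrsim D^{-2}|pq|,\qquad|W_\nu|\lesssim|pq| .
\]
The main term of \eqref{eq-S2} is therefore
\[
\lea\frac{\alpha^2}{L^2}\sum_{0<|p|,|q|\le6D}\frac1{|pq|}\lea\alpha^2\le L^{-\epsilon}\alpha^2t .
\]
Since $\K=0$, this is the claim.

\smallskip
\emph{The case $\sigma<1$.} If one of $p,q$ is fixed, $\Omega$ is monotone in the other on each of three intervals, by \eqref{eq-gap}. The function $\Delta_t$ has total variation $O(t^2)$. So $W_\nu\Delta_t(\Omega)$ has total variation $\lea t^2$ in each variable. A Riemann sum of mesh $L^{-1}$ differs from the integral by at most $L^{-1}$ times the variation. Applying this in each variable,
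\[
\Bigl|L^{-2}\sum_{p,q}W_\nu\Delta_t(\Omega)-\iint W_\nu\Delta_t(\Omega)\diff q\diff p\Bigr|\lea\frac{t^2}L\le L^{-\epsilon}t .
\]

Fix $0<|p|\le6D$, and use $x=k_2\in[-3D,3D]$ in place of $q$. With $\kappa(x)=\operatorname{sgn}(x)|x|^{1-\sigma}$ we have $\omega'=\sigma/\kappa$, so
\[
\psi(x):=\frac{W_\nu}{|\partial_x\Omega|}=W_\nu\,\frac{|\kappa(x)\kappa(x+p)|}{\sigma|\kappa(x+p)-\kappa(x)|}.
\]
The denominator is $\gtrsim|p|/D$, and $|W_\nu|+|\partial_xW_\nu|\lesssim|p|$. Also $\kappa$ is H\"older of exponent $1-\sigma$. Hence $|\psi|\lea1$, and the H\"older seminorm of $\psi$ of that exponent is $\lea|p|^{-1}$.

The points $0$ and $-p$ cut $[-3D,3D]$ into at most three intervals, and $\psi$ vanishes at their endpoints. On each, $\Omega$ has an inverse with Lipschitz constant $\lea|p|^{-1}$, by \eqref{eq-gap}. Extending each $\psi\circ\Omega^{-1}$ by zero, we see that $G_p(s)=\sum_{x:\,\Omega=s}\psi(x)$ satisfies
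\[
|G_p(s)-G_p(0)|\lea\min\bigl(1,p^{-2}|s|^{1-\sigma}\bigr).
\]
So $G=\int G_p\diff p$ satisfies $|G(s)-G(0)|\lea|s|^{(1-\sigma)/2}$, and $G(0)=\K(\nu)(k)$. As $\int\Delta_t=t$,
\[
\Bigl|\iint W_\nu\Delta_t(\Omega)\diff q\diff p-t\K(\nu)(k)\Bigr|=\Bigl|\int\Delta_t(s)\bigl(G(s)-G(0)\bigr)\diff s\Bigr|\lea t^{1-\frac{1-\sigma}2}.
\]

Finally, $W_{\nin}-W_\nu$ is a Schwartz function of $(k,p,x)$ that vanishes at $p=0$, and its seminorms are $O(L^{-A})$ for every $A$. By \eqref{KIN} and \eqref{eq-gap}, $\K(\nin)-\K(\nu)=O(L^{-1})$ uniformly in $k$. Since $t\ge L^\epsilon$, the proposition follows.\qed

\subsection{Proof of Theorems \ref{thm-NLS} and \ref{thm-MMT}}
For $\sigma=2$, take $T=L^{\frac32\gamma-\epsilon}$; the event $E_T$ then has probability one. In all cases $E_T$ contains the event $E$ of Section \ref{sec-rem}, so $\mathbb P(E_T)\ge1-L^{-A}$.

On $E$, Proposition \ref{prop-rem} and \eqref{eq-E} give $|\widehat u(t,k)|^2=|\J_k|^2+O(L^{-9})$. On $E_T\setminus E$, conservation of mass gives $|\widehat u(t,k)|\le\|a(0)\|$. We have $\E\|a(0)\|^4\lesssim L^2$, and $\E|\J_k|^4\lea1$ by \eqref{eq-iter} and Lemma \ref{lem-hyper}. By Cauchy--Schwarz the complement of $E$ is negligible, and
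\[
\E\bigl(|\widehat u(t,k)|^2\one_{E_T}\bigr)=\E|\J_k|^2+O(L^{-9})=\sum_{n=0}^NS_n(t,k)+O(L^{-9}).
\]
In the last step we used \eqref{eq-iter} and $\rho^N\le L^{-B}$ for the products of total order greater than $N$. The error is acceptable because $\alpha^2t\ge L^{-2}$.

Let $L^\epsilon\le t\le T$. The iterates do not depend on $T$, and $t$ itself satisfies \eqref{eq-T}. So we may apply \eqref{eq-Sn} with $t$ in place of $T$:
\[
|S_n(t,k)|\lea\alpha^2t\,(\alpha t^{2/3})^{n-2}\le L^{-2\epsilon/3}\alpha^2t,\qquad3\le n\le N .
\]
Combining this with Proposition \ref{prop-low} and $\nu=\nin+O(L^{-9})$ gives
\[
\Bigl|\E\bigl(|\widehat u(t,k)|^2\one_{E_T}\bigr)-\nin(k)-\frac t{\Tkin}\K(\nin)(k)\Bigr|\lesssim L^{C\theta-c}\frac t{\Tkin},
\]
uniformly in $k$, with $C,c>0$ depending only on $\sigma$ and $\epsilon$. Taking $\theta$ small proves both theorems.\qed

\end{document}
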